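\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\title[Resonance-free regions for all negatively curved cusp metrics]{Logarithmic resonance-free regions for all negatively curved manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a negatively curved manifold with hyperbolic cusps. When there is one cusp, or when the metric is generic, Bonthonneau proved that beyond a vertical strip there is a logarithmic region with finitely many resonances. He conjectured that this holds for every metric, and that generically infinitely many resonances escape every strip. We prove the first conjecture, and the second one for the Whitney topology. We also show that either all resonances lie in a strip, or those outside a wide strip have a positive linear density. The main step is to continue a matrix of dynamical Dirichlet series across the continuous spectrum.
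\end{abstract}

\maketitle

In this article a \emph{cusp manifold} is a complete connected Riemannian manifold $(M,g)$ of dimension $d+1$ and negative sectional curvature, made of a compact part and $\kappa\geq1$ real hyperbolic cusps with toral sections. We write $\mathcal G(M)$ for the set of such metrics on $M$. The resolvent $R(s)=(-\Delta-s(d-s))^{-1}$ continues meromorphically from $\Re s>d/2$ to $\C$, and its poles form the resonant set $\Res(M,g)$. Each cusp $Z_i$ carries an Eisenstein function $E_i(s)$, whose zeroth Fourier mode in $Z_j$ is
\[
\delta_{ij}y^s+\phi_{ij}(s)y^{d-s}.
\]
The scattering determinant $\varphi=\det(\phi_{ij})$ satisfies $\varphi(s)\varphi(d-s)=1$. The resonances in $\Re s<0$ are, with multiplicity, the points where $\varphi(d-s)$ vanishes.

For hyperbolic surfaces, Selberg \cite{Se} showed that the resonances stay in a vertical strip. Answering a question of M\"uller, Froese and Zworski \cite{FZ} showed that this can fail if positive curvature is allowed. Variable negative curvature was studied by Bonthonneau.

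\begin{theorem*}[Bonthonneau {\cite[Theorem 1]{B1}}]
For an open and dense set of $g\in\mathcal G(M)$, and for all $g$ if $\kappa=1$, there are $\delta,C_0>0$ such that
\begin{equation}\label{eq:free}
\{s\in\Res(M,g),\ -C_0\log|\Im s|<\Re s<-\delta\}\quad\text{is finite.}
\end{equation}
\end{theorem*}

He also showed that $C_0$ can generically be taken arbitrarily large, and found a surface with two cusps where it cannot. Conjecture 1 of \cite{B1} is that \eqref{eq:free} holds for every metric. Conjecture 2 is that for an open and dense set of metrics, infinitely many resonances lie outside any strip. In \cite{B2}, still under a genericity assumption, he bounded by $O(R)$ the number of resonances of modulus at most $R$ outside a strip. To our knowledge, neither conjecture has been settled since. We prove the following.

\begin{theorem}\label{thm:main}
Let $M$ have any dimension and any number of cusps.
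\begin{enumerate}[\upshape(I)]
\item For every $g\in\mathcal G(M)$ there are $\delta>0$ and numbers $0=\mu_0<\dots<\mu_J$, $J\geq0$, with the following property. For any $C>0$, all but finitely many resonances with $\Re s>-C\log|\Im s|$ satisfy
\[
\big|\Re s+\mu_j\log|\Im s|\big|\leq\delta\quad\text{for some }j.
\]
In particular \eqref{eq:free} holds for every $g\in\mathcal G(M)$.
\item For every $g\in\mathcal G(M)$ there is $h(g)\geq0$ such that, for $\delta$ large enough,
\[
\#\{s\in\Res(M,g),\ \Re s<-\delta,\ |s|\leq R\}=\frac{h(g)}{\pi}R+o(R).
\]
The resonant set lies in a vertical strip if and only if $h(g)=0$.
\item The set $\{h>0\}$ contains an open and dense subset of $\mathcal G(M)$ for the Whitney $C^2$ topology.
\end{enumerate}
\end{theorem}

Part (I) contains Conjecture 1. Parts (II) and (III) give Conjecture 2, and show that the bound $O(R)$ is generically sharp. The behaviour of the $C^2$ topology at infinity is not specified in \cite{B1}. We obtain density from compactly supported perturbations that are small in $C^\infty$, so it does not depend on this choice. We do not claim openness for the uniform $C^2$ topology.

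The obstacle to (I) is a possible cancellation between geodesics. Let $\mathcal{SG}_{ij}$ be the set of geodesics that come from infinity in $Z_i$ and go to infinity in $Z_j$. Each has a sojourn time $\mathcal T(\gamma)$, in the sense of Guillemin \cite{Gu}, and a weight $a^0(\gamma)>0$. Put
\[
L^{ij}(s)=\sum_{\gamma\in\mathcal{SG}_{ij}}a^0(\gamma)e^{-s\mathcal T(\gamma)},\qquad L_0=\pi^{\kappa d/2}\det(L^{ij}).
\]
By \cite{B1}, $s^{\kappa d/2}\varphi\sim L_0+s^{-1}L_1+\cdots$ in a right half plane, with Dirichlet series $L_n$. When $\kappa\geq2$ the determinant has terms of both signs, and Conjecture 1$'$ of \cite{B1} asks that at least one $L_n$ be non-zero. We show that the first one always is.

\begin{theorem}\label{thm:L0}
For every $g\in\mathcal G(M)$ there are $\eps_0,\lambda_0>0$ such that the $L^{ij}$ continue meromorphically to $\{\Re s>d/2-\eps_0,\ \Im s>\lambda_0\}$. The series $L_0$ does not vanish identically.
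\end{theorem}

Here is the idea. Let $u_i$ be the leading term of the WKB series for $E_i$. The error in the equation for $u_i$ is a new Poincar\'e series. We prove that near $\Im s=\lambda$ this series is \emph{exactly} the image of $u_i$ under an operator of norm $o(\lambda)$, which decays in the cusps and is holomorphic across $\Re s=d/2$. Up to a scalar factor, $(L^{ij})$ is then the scattering matrix of a small perturbation of $\Delta$. If it had a kernel to the left of the spectrum, this perturbation would have an $L^2$ eigenvalue too far from the real axis.

Several ideas come from earlier work. The series $u_i$, its convergence and the expansion of $\varphi$ are from \cite{B1}, where a remark also anticipates finitely many logarithmic curves. On closed manifolds, Faure and Tsujii \cite{FT} proved that the transfer operator weighted by half the unstable Jacobian has a band of resonances concentrating on one line. This suggested our strategy. Our bundles of jets extend the Grassmann bundles used in \cite{GL,FT} to make that weight smooth, and we smooth test functions along contracted directions as in \cite{GL}. Continuation results for unweighted Poincar\'e series on closed manifolds and for the resolvent of the flow on cusp manifolds are in \cite{DR} and \cite{GW}. Operators defined by their action on horospherical waves go back to Zelditch \cite{Ze}. Finally, (II) is an analogue of Zworski's count of resonances on the line \cite{Zw}; see \cite{Cu} for recent work on logarithmic regions in potential scattering.

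Section \ref{sec:jets} describes the jets of incoming waves and attaches a Poincar\'e series to each function of these jets. Section \ref{sec:rough} expresses the series of rough functions through those of smooth functions, and section \ref{sec:exact} expresses the latter through $u_i$. Theorem \ref{thm:L0} is proved in section \ref{sec:cross}, and theorem \ref{thm:main} in section \ref{sec:appl}. The appendix contains derivative estimates for a flow.

\setcounter{section}{-1}
\section{Preliminaries}

The cusps are $Z_j=(y_0,+\infty)\times\mathbb T_j$, with metric $y^{-2}(dy^2+d\theta^2)$, where $\mathbb T_j$ is a flat torus of volume $1$. Increasing $y_0$, we extend $y$ to a smooth function on $M$ with $y\geq1$ and $|\nabla\log y|\leq1$. The curvature lies in $[-k_+^2,-k_-^2]$, with $0<k_-\leq1$. Bounds on derivatives are measured on the universal cover $\Mt$, which has bounded geometry. Throughout,
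\[
\nu=s-d/2,\qquad c=k_-/8,\qquad \eps=c/8 .
\]

We use the spectral theory of \cite{Mu}, summarized in \cite{B1,B2}. The non-zero Fourier modes of $E_i$ decay faster than any power of $y$, and $|\varphi|=1$ on $\Re s=d/2$. The poles of $\varphi$ in $\Re s\geq d/2$ lie in $(d/2,d]$. Their total order is at most the number of eigenvalues of $-\Delta$ below $d^2/4$. Away from them, the Maass--Selberg relations imply that
\begin{equation}\label{eq:MS}
y_0^{-2\kappa s}\varphi(s)\ \text{ is bounded in }\Re s\geq d/2 .
\end{equation}

Let $\mathcal P_i\subset\partial_\infty\Mt$ be the set of parabolic points above $Z_i$. For $p\in\mathcal P_i$, let $G_p$ be the Busemann function equal to $-\log y$ on the horoball at $p$ that covers $Z_i$. Let $F_p$ be the solution of $2\nabla G_p\cdot\nabla F_p=d-\Delta G_p$ that vanishes on this horoball. The \emph{incoming wave} from $p$ is
\[
e_p=e^{-sG_p+F_p}.
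\]
With $Xb=\nabla G_p\cdot\nabla b$ and $Qb=e^{-F_p}\Delta(e^{F_p}b)$, we have for any function $b$
\begin{equation}\label{eq:WKB}
(\Delta+s(d-s))(be_p)=(Qb-2sXb)e_p .
\end{equation}
We put $q=Q1=\Delta F_p+|\nabla F_p|^2$. If $\gamma\in\mathcal{SG}_{ij}$ is lifted to a geodesic issued from $p$, then $\mathcal T(\gamma)$ and $a^0(\gamma)$ are the limits of $G_p-\log y$ and $e^{F_p}$ at its other end.

We quote two results from \cite{B1}. There is $\delta_g>d/2$ such that the following hold for $\Re s\geq\delta_g+1$.
\begin{enumerate}[(B1)]
\item (Lemmas 1.5 and 2.4.) The $L^{ij}$ converge absolutely. The function $\sum_{p\in\mathcal P_i}|e_p|-\mathbf 1_{Z_i}y^{\Re s}$ is bounded in $L^2(M)$, locally uniformly in $\Re s$.
\item (Theorems 4 and 5.) There are absolutely convergent series $L_n=\sum_Ta_T^ne^{-sT}$, with $L_0$ as above, and $T^\#\in\R$, such that for all $N$, as $|\Im s|\to\infty$,
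\[
s^{\kappa d/2}\varphi(s)=\sum_{n<N}s^{-n}L_n(s)+O\big(|s|^{-N}e^{-T^\#\Re s}\big).
\]
The exponents $T$ are sums of $\kappa$ sojourn times, and only finitely many lie below any given bound.
\end{enumerate}

We also need a weighted form of the continuation of the resolvent.

\begin{lemma}\label{lem:res}
In $\{\Re\nu>-\eps/2,\ \Im s>0\}$, the operators $y^{-\nu-\eps}R(s)y^{\nu+\eps-c}$ are compact on $L^2(M)$, and meromorphic with poles of finite rank. For $s$ outside a discrete set and $f\in y^{-|\Re\nu|+\eps-c}L^2$, the non-zero modes of $R(s)f$ are in $L^2$, and its zeroth mode in $Z_j$ is
\[
\frac{y^{d-s}}{2\nu}\int_ME_j(s)f+o(y^{d/2-|\Re\nu|}).
\]
\end{lemma}

\begin{proof}
Let $R_Z$ be the Dirichlet resolvent of the cusps, and let $\chi(y)$ be supported in the cusps and equal to $1$ near infinity. Put $R_1=\chi R_Z\chi$ and $W=1-\chi^2+[\Delta,\chi]R_Z\chi$. Then $R=R_1+RW$. Inserting the transposed identity gives $R=R_1+R_1W+W^tRW$. The range of $W$ has fixed compact support, so it is enough to study $R_Z$.

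Use $t=\log(y/y_0)$ and conjugate by $y^{d/2}$. On the zeroth mode, $R_Z$ has kernel $(e^{-\nu|t-t'|}-e^{-\nu(t+t')})/2\nu$. With the stated weights this is Hilbert--Schmidt. On the sum of the other modes, the operators $-\partial_t^2+|\ell|^2y^2+\nu^2$ have compact resolvent. Conjugation by a power of $y$ adds a relatively compact term, so the analytic Fredholm theorem applies. This proves the mapping properties.

For $f\in C_c^\infty$, with zeroth mode $f^0$, Green's formula and variation of constants give the zeroth mode of $R(s)f$ as
\[
\frac{y^{d-s}}{2\nu}\int_ME_jf-\int_y^\infty\frac{\sinh(\nu\log(y'/y))}{\nu}\Big(\frac y{y'}\Big)^{d/2}f^0(y')\frac{dy'}{y'} .
\]
This extends by density, and Cauchy--Schwarz bounds the last term.
\end{proof}

\section{The jets of incoming waves}\label{sec:jets}

\subsection{A contracting system}

The derivatives of $G_p$ and $F_p$ need not be smooth functions of the direction $v=\nabla G_p(x)$. We therefore treat them as independent variables. Let $G^{(j)}$ and $F^{(j)}$ be the $j$-th derivatives at $0$ of $G_p\circ\exp_x$ and $F_p\circ\exp_x$, restricted to $v^\perp$. Order them as
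\[
(\zeta_1,\zeta_2,\dots)=(G^{(2)},G^{(3)},F^{(1)},G^{(4)},F^{(2)},\dots).
\]
Thus $\zeta_i$ is a symmetric tensor on $v^\perp$ of some rank $m_i\geq1$, and $m_i\to\infty$. We write $\U=\zeta_1$, so that $k_-\leq\U\leq k_+$. In hyperbolic space the $\zeta_i$ are the $O(d)$-invariant tensors $\zeta_i^0$ given by the pair of functions $(\log\cosh|\cdot|,0)$. We measure the deviation from them by
\[
z_i=y^c(\zeta_i-\zeta_i^0).
\]
Let $\E_k\to SM$ be the vector bundle with fibre variable $z=(z_1,\dots,z_k)$; we use the same name for its lift to $S\Mt$. The point $\sigma_p(x)=(v,z)\in\E_k$ is the \emph{state} of the wave $e_p$ at $x$. In what follows, ``polynomial'' means a polynomial whose coefficients are functions on $SM$, bounded with all their derivatives.

\begin{lemma}\label{lem:jets}
\begin{enumerate}[\upshape(a)]
\item The tensors $\nabla^jG_p$ and $y^c\nabla^jF_p$, $j\geq1$, and the function $y^cq$ are polynomials in the state. The covariant derivative of $z_k$ is a polynomial in $z_1,\dots,z_{k+2}$.
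\item Along the gradient lines of $G_p$, the state follows a flow $\Phi_t$ above the geodesic flow. It is triangular: the equation for $z_i$ involves only $v,z_1,\dots,z_i$.
\item There are $R_i>0$ such that $\K_k=\{\U\geq4c,\ |z_i|\leq R_i\text{ for }i\leq k\}$ is invariant for $t\geq0$, and all states satisfy $\U\geq8c$ and $|z_i|\leq R_i/2$. On $\K_k$, the symmetric part of $\partial\dot z_i/\partial z_i$ is at most $-3m_ic$.
\end{enumerate}
\end{lemma}

\begin{proof}
In normal coordinates at $x$, the eikonal and transport equations can be solved for the derivatives in the direction $v$. By induction, $\nabla^jG_p$ is a universal polynomial in $G^{(2)},\dots,G^{(j)}$, in $v$ and in the derivatives of the curvature. The same holds for $\nabla^jF_p$, with the variables $F^{(1)},\dots,F^{(j)}$ and $G^{(2)},\dots,G^{(j+1)}$.

Now differentiate the two equations $j$ times in directions orthogonal to $v$. Commuting covariant derivatives only produces terms of lower order. In a parallel frame along the geodesic we find
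\begin{equation}\label{eq:system}
\dot\U=-\U^2-\mathcal R_v,\qquad \dot\zeta_i=-\U\star\zeta_i+P_i(v,\zeta_1,\dots,\zeta_{i-1})\quad(i\geq2).
\end{equation}
Here $\mathcal R_v$ is the Jacobi operator, $P_i$ is a polynomial, and $\U\star\zeta$ is the sum of the actions of $\U$ on each argument of $\zeta$. This gives (b).

Where the curvature is $-1$, the polynomials that express $\nabla\zeta_i$ and $\nabla^jF_p$ vanish at $\zeta=\zeta^0$, since they do so in hyperbolic space. Substitute $\zeta=\zeta^0+y^{-c}z$ and multiply by $y^c$. The constant terms have compact support in $M$, so the coefficients remain bounded. This gives (a), and turns \eqref{eq:system} into
\begin{align*}
\dot z_1&=-(1+\U)z_1+c(X\log y)z_1-y^c(\mathcal R_v+1),\\
\dot z_i&=-\U\star z_i+c(X\log y)z_i+\widetilde P_i(v,z_1,\dots,z_{i-1}).
\end{align*}
For every $i\geq1$ we get $\partial\dot z_i/\partial z_i=-\U\star{}+cX\log y$, which is at most $-(4m_i-1)c$ when $\U\geq4c$. The last condition is preserved, by Riccati comparison. Choosing the $R_i$ successively, the conditions $|z_i|\leq R_i$ are preserved too, and so are $|z_i|\leq R_i/2$. Each state starts from $z=0$ in the horoball at $p$.
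\end{proof}

The fibres of $\K_k$ are convex and contain $0$. For $x\in\Mt$ and $n\geq1$, let $\W_n(x)$ be the part of $\K_k$ above the inward unit normals of the sphere $S(x,n)$. Write $z_{>m}=(z_{m+1},\dots,z_k)$ and $c_m=c\min_{i>m}m_i$. The next lemma is proved in appendix \ref{app}.

\begin{lemma}\label{lem:flow}
The spheres $S(x,n)$ are uniformly smooth. There is $\Lambda\geq c$, independent of $k$, such that the following hold on $\K_k$, with constants that depend on $k$ and on the number of derivatives.
\begin{enumerate}[\upshape(1)]
\item In uniform local trivializations, $\partial_v^\alpha\partial_z^\beta\Phi_t=O(e^{\Lambda|\alpha|t})$, where $\partial_v$ denotes derivatives on $SM$. If $\beta\neq0$, there is an extra factor $e^{-ct}$.
\item For $0\leq t\leq n$, the derivatives of positive order of $\Phi_t|_{\W_n(x)}$ are $O(e^{-ct})$.
\item The matrix $\partial(z_{>m}\circ\Phi_n)/\partial z_{>m}$ and all its derivatives along $\W_n(x)$ are $O(e^{-c_mn})$.
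\end{enumerate}
\end{lemma}

\subsection{Symbols and their Poincar\'e series}

A \emph{symbol} is a function $b$ on some $\E_k$, and $C^K(\E_k)$ is the space of symbols with $K$ bounded derivatives. We define functions on $M$ by
\[
\Psi_i[b](x)=\sum_{p\in\mathcal P_i}b(\sigma_p(x))e_p(x),\qquad\Psi=(\Psi_1,\dots,\Psi_\kappa),\qquad u=\Psi[1].
\]
Only the values of $b$ on states matter. So we may always multiply $b$ by a fixed cutoff supported in $\K_k$. In this way polynomials in $z$, and functions defined only on $\K_k$, are symbols. By lemma \ref{lem:jets}(a), a derivative of $b\circ\sigma_p$ has the form $(Db)\circ\sigma_p$, where $D:C^{K+1}(\E_k)\to C^K(\E_{k+2})$ is a first order differential operator independent of $p$. In particular $X$ and $Q$ act on symbols.

Choose vector fields $V_1,\dots,V_{n_0}$ on $M$, bounded with all derivatives, such that $\sum\langle v,V_i\rangle^2=|v|^2$, and put $v_i=\langle v,V_i\rangle$. They exist because the cusps have the frame $y\partial_y,y\partial_\theta$. They embed $\E_k$ in a product $M\times\R^{n_0}\times\R^{n_k}$. A symbol extends to this product by projecting first $v$, then $z$, and cutting off. We can then expand it, on a fixed large box, in a Fourier series of the symbols
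\[
\mathbf e_\ell=e^{i(\ell_1\cdot v+\ell_2\cdot z)},\qquad\|\mathbf e_\ell\|_{C^K}=O(\langle\ell\rangle^K).
\]

\subsection{A seminorm that measures continuation}

Let $\nu_0=\delta_g+d$, and let $N_0>1$ be a constant, to be chosen in section \ref{sec:cross} in terms of $\nu_0$ and $c$ only. For large $\lambda$, put
\[
\Omega=\{-\eps/2<\Re\nu<\nu_0+1,\ |\Im s-\lambda|<2N_0\},\qquad\Omega_+=\Omega\cap\{\Re\nu>\nu_0\}.
\]
Let $\mathcal A$ be the algebra of families $T(s)$ such that $y^{-\nu-\eps}T(s)y^{\nu+\eps}$ is a bounded holomorphic function from $\Omega$ to the bounded operators on $L^2(M)$. The supremum of its norm is denoted $\|T\|_{\mathcal A}$. These operators act componentwise on $\C^\kappa$-valued functions. For such a function $w(s)$, holomorphic on $\Omega_+$ only, and for $\tau\geq1$, define
\[
\|w\|_+=\sup_{\Omega_+}\|y^{-\nu-\eps}w(s)\|_{L^2},\qquad\|w\|_\tau=\inf_{B\in\mathcal A}\big(\|B\|_{\mathcal A}+\tau\|w-Bu\|_+\big).
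\]
The second quantity is a seminorm, of the kind used in real interpolation. It satisfies
\begin{equation}\label{eq:seminorm}
\|u\|_\tau\leq1,\qquad\|Tw\|_\tau\leq\|T\|_{\mathcal A}\|w\|_\tau,\qquad\|w\|_\tau\leq\tau\|w\|_+ .
\end{equation}
By (B1), $\|\Psi[b]\|_+\leq C\sup|b|$. In sections \ref{sec:rough} and \ref{sec:exact}, all identities between Poincar\'e series are written on $\Omega_+$, where these converge absolutely. \emph{All constants there are independent of $\lambda$ and $\tau$.}

\section{From rough symbols to smooth symbols}\label{sec:rough}

The aim of this section is the following estimate. What matters is that $r$ does not depend on $k$, and that the power of $\lambda$ does not depend on $K$.

\begin{proposition}\label{prop:rough}
There are integers $r,k_*$ with the following property. Let $\mathcal N_K$ be the supremum of $\|\Psi[b]\|_\tau$ over the unit ball of $C^K(\E_{k_*})$. Then for all $k,K$ and all $b\in C^r(\E_k)$,
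\[
\|\Psi[b]\|_\tau\leq C_{k,K}\|b\|_{C^r}\big(\lambda^{d/2}\mathcal N_K+\lambda^{-1}\mathcal N_r\big).
\]
\end{proposition}

Given $x\in\Mt$ and $p$, we denote by $x_n$ the point of $S(x,n)$ on the ray from $x$ to $p$. Thus $\sigma_p(x_n)\in\W_n(x)$ and $\Phi_n\sigma_p(x_n)=\sigma_p(x)$.

\subsection{Decomposition over spheres}

\begin{lemma}\label{lem:decomp}
For every $A>0$ there are $r,m$ such that the following holds. For all $k$, $b\in C^r(\E_k)$ and $x\in\Mt$, there are smooth functions $h_n$ on $\W_n(x)\subset\E_m$ with $\|h_n\|_{C^j}\leq C_{j,k}e^{-An}\|b\|_{C^r}$ for every $j$, such that for all $p$
\[
b(\sigma_p(x))e_p(x)=\sum_{n\geq1}e^{-sn}h_n(\sigma_p(x_n))e_p(x_n).
\]
\end{lemma}

\begin{proof}
Take $r\geq1$ and $m$ with $\min(cr,c_m)\geq A+d/2$. We may assume $k>m$ and $\|b\|_{C^r}=1$. Mollify the restriction of $b$ above $x$ at scale $e^{-cn}$, with a kernel whose moments of orders $1,\dots,r$ vanish. The resulting functions $b_n$ converge uniformly to $b$, and for all $j\geq0$
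\[
\|b_{n+1}-b_n\|_{C^j}\leq Ce^{c(j-r)n},\qquad\|b_n\|_{C^{j+1}}\leq Ce^{cjn}.
\]
Let $\pi:\K_k\to\K_k$ replace $z_{>m}$ by $0$, and put $f_n=b_n\circ\Phi_n\circ\pi$ on $\W_n(x)$. By lemma \ref{lem:flow}(3), $f_n(\sigma_p(x_n))\to b(\sigma_p(x))$. Triangularity gives $\pi\Phi_1=\pi\Phi_1\pi$. Hence, on $\W_{n+1}(x)$,
\[
f_{n+1}-f_n\circ\Phi_1=(b_{n+1}-b_n)\circ\Phi_{n+1}\circ\pi+(b_n\circ\Phi_n-b_n\circ\Phi_n\circ\pi)\circ\Phi_1\circ\pi .
\]
This function does not depend on $z_{>m}$. In the chain rule, each derivative of a mollified function costs $e^{cn}$, and comes with a derivative of the flow, which gains $e^{-cn}$ by lemma \ref{lem:flow}(2). So the first term is $O(e^{-crn})$ in every $C^j$. For the second one, integrate
\[
\partial_{z_{>m}}(b_n\circ\Phi_n)=\big((\partial_{z_{>m}}b_n)\circ\Phi_n\big)\,\frac{\partial(z_{>m}\circ\Phi_n)}{\partial z_{>m}}
\]
along a segment. The first factor is bounded in every $C^j$, for the same reason. By lemma \ref{lem:flow}(3), the second term is therefore $O(e^{-c_mn})$ in every $C^j$.

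Finally $e_p(x)=e^{-sn}J_n(\sigma_p(x_n))e_p(x_n)$, where $J_n=\exp\frac12\int_0^n(d-\Tr\U)\circ\Phi_t\,dt$. By lemma \ref{lem:flow}(2), $J_n=O(e^{dn/2})$ in every $C^j(\W_n(x))$. Take $h_1=J_1f_1$ and $h_{n+1}=J_{n+1}(f_{n+1}-f_n\circ\Phi_1)$.
\end{proof}

\subsection{Stationary phase with a local remainder}

The point $x_n$ is a critical point of $G_p$ on the sphere, so we can replace evaluation at $x_n$ by an integral. The usual remainder of stationary phase would not be a symbol. The next lemma provides one that is.

\begin{lemma}\label{lem:phase}
Given $m$ and $j_1$, there is $k_*$ with the following property. Let $\Sigma=S(x,n)$ and let $h$ be smooth on $\W_n(x)\subset\E_m$. There are functions $b^0$ and $b^1_s$ on the part of $\E_{k_*}$ above $\Sigma$, the second one holomorphic in $s\in\Omega$, such that for all $p$
\[
h(\sigma_p(x_n))e_p(x_n)=\int_\Sigma\big(s^{d/2}b^0+s^{-1}b^1_s\big)(\sigma_p)\,e_p .
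\]
Above each point of $\Sigma$, every derivative of $b^0$, and every derivative of $b_s^1$ of order at most $j_1$ in $v$ and of any order in $z$, is bounded by some $C^j$ norm of $h$, uniformly in $x,n,s$.
\end{lemma}

\begin{proof}
By a partition of unity we work in a uniform chart of $\Sigma$. Write $G,F$ for the restrictions of $G_p,F_p$, and put $\xi=\partial G\in\R^d$ and $H=\partial^2G$. We only consider directions $v$ close to the inward normal. There $\xi$ is a coordinate for $v$, and it vanishes only at the point $x_n$. At $\xi=0$, $H$ is the sum of $\U$ and the second fundamental form of $\Sigma$. So $H$ is uniformly positive for small $\xi$. Extend $h$ so that it does not depend on $\xi$.

\textbf{1.} Along a given wave, $\xi$ is thus also a local coordinate on $\Sigma$. The corresponding derivatives $\mathsf D=H^{-1}\partial$ commute along the wave, and they act on symbols. Let $N=j_1+3d+5$ and
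\[
\mathsf Tf=\sum_{|\alpha|\leq N}\frac{(-\xi)^\alpha}{\alpha!}\mathsf D^\alpha f,\qquad\text{so that}\qquad\mathsf D_i\mathsf Tf=\sum_{|\alpha|=N}\frac{(-\xi)^\alpha}{\alpha!}\mathsf D^\alpha\mathsf D_if .
\]
Since $\mathsf DG=H^{-1}\xi$, we have $G-\mathsf TG=\langle\mathsf M\xi,\xi\rangle$ for a symmetric matrix of symbols $\mathsf M=\frac12H^{-1}+O(\xi)$. Define the symbols
\[
w=\mathsf M^{1/2}\xi,\qquad\tilde h=\chi(\xi)e^{-F}\mathsf T(e^Fh),
\]
where $\chi$ has small support and equals $1$ near $0$. Then $\tilde h=h$ at $\xi=0$. The coefficients of the forms $dG-d|w|^2$ and $e^{-F}d(e^F\tilde h)$ are combinations of the $\xi^\alpha$, $|\alpha|=N$, with smooth symbols as coefficients.

\textbf{2.} Let $\omega$ be the normalized solid angle form on $\R^d\setminus\{0\}$, so that $d\omega=\delta_0\,dw$. For $d=1$ it is half the sign function. For $\Re\zeta\geq0$ let
\[
\Upsilon(\zeta)=\frac1{\Gamma(d/2)}\int_0^\infty e^{-t}(t+\zeta)^{d/2-1}dt .
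\]
Then $\Upsilon(0)=1$, $\Upsilon'-\Upsilon=-\zeta^{d/2-1}/\Gamma(d/2)$, and $(\zeta\partial_\zeta)^j\Upsilon=O(\langle\zeta\rangle^{d/2})$ for all $j$. The form $\omega_s=\Upsilon(s|w|^2)\omega$ therefore satisfies
\[
d\omega_s-s\,d|w|^2\wedge\omega_s=\big(\delta_0-(s/\pi)^{d/2}\big)dw .
\]
On the support of $\tilde h$, the map $w$ vanishes only at $x_n$, with positive Jacobian. Stokes' formula for $e_p\tilde h\,w^*\omega_s$ gives
\[
h(\sigma_p(x_n))e_p(x_n)=\Big(\frac s\pi\Big)^{d/2}\int e_p\tilde h\det(\partial w)+\int e_p\,b' .
\]
The first integral defines $b^0$. In the second one, $b'$ is the coefficient of the form
\[
\big(s\tilde h\,(dG-d|w|^2)-e^{-F}d(e^F\tilde h)\big)\wedge w^*\omega_s .
\]
It is a function of the state. Any derivative of $b'$ of order $j$ in $\xi$, and of any order in the other variables, is $O(|s|^{d/2+1}|\xi|^{N+1-d-j})$.

\textbf{3.} Integration by parts replaces $b'$ by $s^{-1}\sum_i(\partial_i+\partial_iF)(\xi_ib'/|\xi|^2)$. This is again a function of the state. It gains a factor $s^{-1}$ and loses two powers of $|\xi|$. After $d+2$ steps the bound is $O(|s|^{-1}|\xi|^{j_1+2-j})$, and no boundary term appears at $\xi=0$. This defines $b^1_s$. The number of derivatives of the state that we used depends only on $m,j_1,d$.
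\end{proof}

\subsection{Proof of proposition \ref{prop:rough}}

Choose lifts of the points of $M$ in a Borel fundamental domain, and consider an operator
\begin{equation}\label{eq:spherical}
f\mapsto\int_{S(x,n)}\mathsf k(x,x',s)f(x')\,dx',
\end{equation}
with $\mathsf k$ measurable, and holomorphic in $s\in\Omega$. For $\mathsf k=1$ it is symmetric on $L^2(M)$, by the coarea formula. The area of the sphere is $O(e^{dk_+n})$, and $y(x')\leq e^ny(x)$. By Schur's test, the norm of \eqref{eq:spherical} in $\mathcal A$ is at most $Ce^{(A-1)n}\sup|\mathsf k|$, with $A=dk_++\nu_0+3$.

Take $r,m$ from lemma \ref{lem:decomp} for this $A$, and $k_*$ from lemma \ref{lem:phase} for $j_1=r+n_0+1$. Let $\|b\|_{C^r}\leq1$, apply both lemmas and sum over $p$. All choices can be made measurably in $x$. Above each $x'\in S(x,n)$, expand $b^0$ and $b^1_s$ in the $\mathbf e_\ell$. Since $|e^{-sn}|\leq1$ on $\Omega$, we obtain
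\[
\Psi[b]=\sum_{n,\ell}\big(s^{d/2}T^0_{n,\ell}+s^{-1}T^1_{n,\ell}\big)\Psi[\mathbf e_\ell],
\]
with operators of the form \eqref{eq:spherical} such that, for every $j$,
\[
\|T^0_{n,\ell}\|_{\mathcal A}\leq C_{j,k}e^{-n}\langle\ell\rangle^{-j},\qquad\|T^1_{n,\ell}\|_{\mathcal A}\leq C_{j,k}e^{-n}\langle\ell_1\rangle^{-j_1}\langle\ell_2\rangle^{-j}.
\]
Bound $\|\Psi[\mathbf e_\ell]\|_\tau$ by $C\langle\ell\rangle^K\mathcal N_K$ in the first sum and by $C\langle\ell\rangle^r\mathcal N_r$ in the second. Both sums converge. \qed

\section{An exact equation for the leading term}\label{sec:exact}

Fix $\rho=1/(4d+16)$ and $\eta=c\rho/2\Lambda$, so that $0<\eta<1/4$. For $\beta\in\R$, put $\mathcal M_\beta=\lambda^\eta+\lambda^{-\beta}\mathcal N_r$ and consider the statement
\begin{equation}\tag{$H_\beta$}
\text{for each $k$ there are $K,C$ with }\ \|\Psi[b]\|_\tau\leq C\|b\|_{C^K(\E_k)}\mathcal M_\beta .
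\end{equation}
Proposition \ref{prop:rough} with $K=r$ gives $(H_{-d/2})$. We will show that $(H_\beta)$ implies $(H_{\beta+\eta})$.

Let $\mathcal S$ be the class of $\lambda$-dependent smooth symbols with $\partial_v^\alpha\partial_z^{\alpha'}b=O(\lambda^{\rho|\alpha|})$. The operators $D$ map $\mathcal S$ to $\lambda^\rho\mathcal S$. Each estimate below uses finitely many derivatives of the symbols involved.

\subsection{Functions of the direction}

\begin{lemma}\label{lem:mult}
Assume $(H_\beta)$. If $a\in\mathcal S$ does not depend on $z$, then $\|\Psi[a]\|_\tau\leq C(1+\lambda^{-1/2}\mathcal M_\beta)$. For any $b\in\mathcal S$, $\|\Psi[b]\|_\tau\leq C\mathcal M_\beta$.
\end{lemma}

\begin{proof}
We prove that for $a$ as stated and $b$ smooth on $\E_k$, there is $K$ such that
\begin{equation}\label{eq:mult}
\|\Psi[ab]\|_\tau\leq C\|\Psi[b]\|_\tau+C\lambda^{-1/2}\|b\|_{C^K}\mathcal M_\beta .
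\end{equation}
The first claim is the case $b=1$. For the second, expand $b\in\mathcal S$ in a Fourier series in $z$ alone. The coefficients decay rapidly in $\mathcal S$, so we can sum \eqref{eq:mult} and use $(H_\beta)$.

Cover $M$ by finitely many charts and by dyadic pieces $\{2^j<y<2^{j+2}\}$ of the cusps, with coordinates $2^{-j}(y,\theta)$. These take values in quotients of $\R^{d+1}$ by groups of translations, and the metric is uniformly smooth in them. They fall into finitely many families of disjoint charts. We use a partition of unity and treat all the charts of one family at once.

Write now $\xi=\partial G_p\in\R^{d+1}$ and expand $a=\sum_\ell a_\ell(x)e^{i\ell\cdot\xi}$, with $|a_\ell|\leq C_j(1+\lambda^{-\rho}|\ell|)^{-j}$ for all $j$. The terms with $|\ell|>\lambda^{1/2}$ sum to $O(\lambda^{-\infty})$ in $C^r$. By proposition \ref{prop:rough} we may discard them. We have
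\[
\partial\Psi[b]=\Psi[-i\lambda\xi b+\mathcal Db],\qquad\mathcal D=\partial+\partial F_p-(s-i\lambda)\xi,
\]
and $s-i\lambda$ is bounded on $\Omega$. Put $\mathcal L_t=\ell\cdot\mathcal D+it\,\partial^2G_p(\ell,\ell)$ and $x(t)=x-(1-t)\ell/\lambda$. For any family of symbols $f(t)$,
\[
\frac d{dt}\Psi[e^{it\ell\cdot\xi}f(t)](x(t))=\Psi\big[e^{it\ell\cdot\xi}(f'+\lambda^{-1}\mathcal L_tf)\big](x(t)).
\]
Take $f=\sum_{j<N}\lambda^{-j}f_j$, with $f_0=b$ and $f_{j+1}(t)=\int_t^1\mathcal L_{t'}f_j(t')dt'$. We get
\begin{multline*}
\Psi[e^{i\ell\cdot\xi}b](x)=\sum_{j<N}\lambda^{-j}\Psi[f_j(0)](x-\ell/\lambda)\\
+\lambda^{-N}\int_0^1\Psi[e^{it\ell\cdot\xi}\mathcal L_tf_{N-1}(t)](x(t))\,dt .
\end{multline*}
Each $f_j$ is a polynomial in $s-i\lambda$, whose coefficients are symbols of size $O(\langle\ell\rangle^{2j})$ with all their derivatives. Multiply by $a_\ell(x)$ and sum over $\ell$. The translations, cut off to the charts, are bounded in $\mathcal A$.

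By $(H_\beta)$, a term with $1\leq j<N$ contributes $O(\lambda^{-j+\rho(2j+d+1)}\mathcal M_\beta)$, which is $O(\lambda^{-1/2}\mathcal M_\beta)$. By proposition \ref{prop:rough}, the integral contributes $O(\lambda^{-N+\rho(2N+r+d+1)+d/2}\mathcal N_r)$. Since $r$ does not depend on $N$, this too is $O(\lambda^{-1/2}\mathcal M_\beta)$ for $N$ large.

The term $j=0$ is the image of $\Psi[b]$ under $f\mapsto\sum_\ell a_\ell(x)f(x-\ell/\lambda)$. This is the semiclassical quantization of the truncated symbol $a(x,-\xi)$. As $\rho<1/2$, it is uniformly bounded on $L^2(\R^{d+1})$ by the Calder\'on--Vaillancourt theorem. It moves supports by less than $1$. So the $L^2$ norm of the image on a unit ball is bounded by that of $f$ on the doubled ball. Integrating the square of this bound over the centres gives a uniform bound on any quotient by translations. The weight $y$ varies by a bounded factor on each chart, so the operator is bounded in $\mathcal A$. This proves \eqref{eq:mult}.
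\end{proof}

\subsection{Propagation for a logarithmic time}

\begin{lemma}\label{lem:step}
$(H_\beta)$ implies $(H_{\beta+\eta})$.
\end{lemma}

\begin{proof}
Let $b$ be smooth, $b_t=b\circ\Phi_t$ and $T=(\rho/\Lambda)\log\lambda$, so that $e^{cT}=\lambda^{2\eta}$. By lemma \ref{lem:flow}(1), $b_t$ is bounded in $\mathcal S$ for $0\leq t\leq T$, and $b_T(v,z)-b_T(v,0)\in\lambda^{-2\eta}\mathcal S$. Lemma \ref{lem:mult} then gives
\begin{equation}\label{eq:final}
\|\Psi[b_T]\|_\tau+\sum_i\|\Psi[v_ib_T]\|_\tau\leq C(1+\lambda^{-2\eta}\mathcal M_\beta).
\end{equation}

Put $w(t)=e^{-\nu t}\Psi[b_t]$. On states $\partial_tb_t=Xb_t$, so by \eqref{eq:WKB}
\[
w'=e^{-\nu t}\Psi[(X+\tfrac d2-s)b_t],\qquad w''-\Delta w=e^{-\nu t}\Psi\big[((X+\tfrac d2)^2-Q)b_t\big].
\]
With $\mathsf C(t)=\cos t\sqrt{-\Delta}$ and $\mathsf S(t)=\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$, Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
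\Psi[b]=\mathsf C(T)w(T)-\mathsf S(T)w'(T)+\int_0^T\mathsf S(t)(w''-\Delta w)(t)\,dt .
\end{equation}
It needs no decay at infinity, because the speed of propagation is finite.

The operators $\mathsf C(t)$, $\mathsf S(t)$ and $\mathsf S(t)\Div(\,\cdot\,V_i)$ have norm $O(1+t)$ on $L^2(M)$. Cut $M$ into the shells $\{j\leq\log y<j+1\}$. These operators only couple shells with $|j-j'|\leq t+1$. Since $\Re\nu+\eps>0$ on $\Omega$, their norm on $y^{\nu+\eps}L^2$ is $O((1+t)^2e^{(\Re\nu+\eps)t})$. After multiplication by $e^{-\nu t}$, their norm in $\mathcal A$ is thus $O((1+t)^2e^{\eps t})$.

For any symbol $f$ we have
\begin{equation}\label{eq:div}
s\Psi[f]=-\sum_i\Div(\Psi[v_if]V_i)+\Psi[Xf+(XF_p+\Delta G_p)f].
\end{equation}
With lemma \ref{lem:mult}, this gives for $f\in\mathcal S$
\[
\|e^{-\nu t}\mathsf S(t)\Psi[f]\|_\tau\leq C(1+t)^2e^{\eps t}\lambda^{\rho-1}\mathcal M_\beta .
\]
In \eqref{eq:duhamel}, rewrite the term $s\Psi[b_T]$ of $w'(T)$ by \eqref{eq:div}. The resulting divergence terms and $\mathsf C(T)w(T)$ are controlled by \eqref{eq:final}. All the other terms have the form $e^{-\nu t}\mathsf S(t)\Psi[f]$ with $f\in\lambda^{2\rho}\mathcal S$. Since $(1+T)^3e^{\eps T}=O(\lambda^\eta)$, we conclude that
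\[
\|\Psi[b]\|_\tau\leq C\lambda^\eta\big(1+(\lambda^{-2\eta}+\lambda^{3\rho-1})\mathcal M_\beta\big)\leq C\mathcal M_{\beta+\eta}.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:B}
For $\lambda$ large enough there is $B\in\mathcal A$, with $\|B\|_{\mathcal A}\leq C\lambda^\eta$, such that on $\Omega_+$
\[
(\Delta+s(d-s))u_i=\Psi_i[q]=y^{-c}B(s)u_i,\qquad i=1,\dots,\kappa .
\]
\end{theorem}

\begin{proof}
Finitely many applications of lemma \ref{lem:step} give $(H_{d/2+1})$. So $\mathcal N_K\leq C\mathcal M_{d/2+1}$ for some $K$. By proposition \ref{prop:rough},
\[
\mathcal N_r\leq C(\lambda^{d/2+\eta}+\lambda^{-1}\mathcal N_r).
\]
Now $\mathcal N_r$ is finite by \eqref{eq:seminorm}. Hence $\mathcal N_r\leq C\lambda^{d/2+\eta}$ once $\lambda$ exceeds a bound independent of $\tau$. By lemma \ref{lem:jets}, $y^cq$ is a smooth symbol, so $(H_{d/2+1})$ yields $\|\Psi[y^cq]\|_\tau\leq C\lambda^\eta$ for every $\tau$.

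This provides $B_\tau\in\mathcal A$ of norm $O(\lambda^\eta)$, with $\|\Psi[y^cq]-B_\tau u\|_+\to0$ as $\tau\to\infty$. By Montel's theorem applied to matrix elements, a subsequence of the conjugated families converges in the weak operator topology, locally uniformly in $\Omega$. The limit defines $B$. The first equality is \eqref{eq:WKB}.
\end{proof}

\section{Crossing the continuous spectrum}\label{sec:cross}

\subsection{Asymptotics in the cusps}

\begin{lemma}\label{lem:cusp}
For $s\in\Omega_+$ we have $\Psi_i[q]=O(y^{d-\Re s-c})$. The zeroth mode of $u_i$ in $Z_j$ is $\delta_{ij}y^s+(\psi_{ij}(s)+o(1))y^{d-s}$ as $y\to\infty$, where
\[
\psi_{ij}(s)=\pi^{d/2}\frac{\Gamma(s-d/2)}{\Gamma(s)}L^{ij}(s).
\]
\end{lemma}

\begin{proof}
Lift $Z_j$ to a horoball $\{y>y_0,\ \theta\in\R^d\}$ based at $p'$. Let $p\in\mathcal P_i\setminus\{p'\}$. The geodesic $\gamma$ from $p$ to $p'$ enters the horoball at a point $x_p=(y_0,\theta_p)$, where $G_p=\mathcal T(\gamma)+\log y_0$. For $x$ in the horoball, the angle $\vartheta$ at $x_p$ between $p$ and $x$ is at least $\pi/2$. Comparison with curvature $-k_-^2$ gives
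\[
k_-^{-1}\log\frac{1-\cos\vartheta}2\leq G_p(x)-G_p(x_p)-\operatorname{dist}(x_p,x)\leq0 .
\]
Write $x=(y,\theta_p+y\zeta)$. Then $2\cosh\operatorname{dist}(x_p,x)=y(1+|\zeta|^2)/y_0+y_0/y$, and $\vartheta\to\pi$ as $y\to\infty$ with $\zeta$ fixed. So the ratio of $e^{G_p(x)}$ to $e^{\mathcal T(\gamma)}y(1+|\zeta|^2)$ is uniformly bounded above and below, and tends to $1$. By lemma \ref{lem:jets}, $|\nabla F_p|\leq Cy^{-c}$. Integrating along vertical lines gives $F_p(x)=\log a^0(\gamma)+O(y^{-c})$.

The stabilizer of $p'$ acts freely on $\mathcal P_i\setminus\{p'\}$, with quotient $\mathcal{SG}_{ij}$. Summing over each orbit and using (B1), we get $\sum_{p\neq p'}|e_p|=O(y^{d-\Re s})$. The first claim follows, because $q=O(y^{-c})$, and $q=0$ in the horoball when $p=p'$. For the second, unfold the integral over $\mathbb T_j$ and use dominated convergence, together with $\int_{\R^d}(1+|\zeta|^2)^{-s}d\zeta=\pi^{d/2}\Gamma(s-d/2)/\Gamma(s)$.
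\end{proof}

\subsection{Proof of theorem \ref{thm:L0}}

\textbf{1.} We first continue $u_i$. On $\Omega_+$ we have $u_i-E_i\in L^2$. So theorem \ref{thm:B} gives
\begin{equation}\label{eq:LS}
\big(1+R(s)y^{-c}B(s)\big)u_i=E_i(s).
\end{equation}
We read this equation in $y^{\nu+\eps}L^2$, where $E_i$ is meromorphic on $\Omega$. By lemma \ref{lem:res}, $Ry^{-c}B$ is a meromorphic family of compact operators on this space, with poles of finite rank. When $\Re\nu=\eps$, both weights in that lemma are bounded by $1$, and $\|R(s)\|_{L^2\to L^2}=O(1/\lambda)$. The family has norm $O(\lambda^{\eta-1})$ there. By the meromorphic Fredholm theorem, \eqref{eq:LS} continues $u_i$ meromorphically to $\Omega$. Put $f_i=y^{-c}Bu_i$.

\textbf{2.} Next we continue $\psi_{ij}$. By \eqref{eq:LS} and lemmas \ref{lem:res} and \ref{lem:cusp}, we have on $\Omega_+$
\begin{equation}\label{eq:psi}
\psi_{ij}=\phi_{ij}-\frac1{2\nu}\sum_{n\geq0}I_n,\qquad I_n(s)=\int_{n\leq\log y<n+1}E_jf_i .
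\end{equation}
Consider the closed rectangle $-\eps/3\leq\Re\nu\leq\nu_0+1/2$, $|\Im s-\lambda|\leq N_0$. Let $\Pi$ be a polynomial that cancels the poles of $E_j$ and $f_i$ there. In this step constants may depend on $\lambda$. By Cauchy--Schwarz,
\[
|\Pi I_n|\leq Ce^{(2\Re\nu+2\eps-c)n}
\]
on the rectangle. On its right side, lemma \ref{lem:cusp} gives the better bound $Ce^{-cn}$. So $|\Pi I_n|\leq Ce^{-cn/2}$ on both vertical sides, and $|\Pi I_n|\leq Ce^{(2\nu_0+1)n}$ on the horizontal ones.

Seen from a point with $|\Im s-\lambda|\leq1$, the harmonic measure of the horizontal sides tends uniformly to $0$ as $N_0\to\infty$. Since $\log|\Pi I_n|$ is subharmonic, we can fix $N_0$, in terms of $\nu_0$ and $c$ only, so that $|\Pi I_n|\leq Ce^{-cn/4}$ at all such points. Thus \eqref{eq:psi} continues $\psi_{ij}$, hence $L^{ij}$, meromorphically to $\{\Re\nu>-\eps/3,\ |\Im s-\lambda|<1\}$. As $\lambda$ varies, these continuations agree. This proves the first assertion.

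\textbf{3.} Take $s$ in this region with $\Re\nu=-\eps/4$, outside the discrete sets excluded above. Suppose that $\sum_i\alpha_i\psi_{ij}(s)=0$ for all $j$. Put $U=\sum\alpha_iu_i$ and $f=y^{-c}BU$. By \eqref{eq:LS}, \eqref{eq:psi} and lemma \ref{lem:res}, the non-zero modes of $U$ are in $L^2$, and its zeroth mode in $Z_j$ is $(\alpha_j+o(1))y^s$. Since $\Re s<d/2$, it follows that $U\in L^2(M)$.

Moreover $(\Delta+s(d-s))U=f$. As $0<\Re\nu+\eps<c$, we have
\[
\|f\|_{L^2}\leq\|y^{-\nu-\eps}BU\|_{L^2}\leq C\lambda^\eta\|U\|_{L^2},
\]
with $C$ independent of $\lambda$. On the other hand $\Delta$ is self-adjoint, so
\[
\|f\|_{L^2}\geq|\Im(\nu^2)|\,\|U\|_{L^2}\geq\frac\eps2(\lambda-1)\|U\|_{L^2}.
\]
For large $\lambda$ this forces $U=0$, and then all $\alpha_j$ vanish. So $(L^{ij}(s))$ is invertible, and $L_0\not\equiv0$ by analytic continuation. \qed

\section{Applications}\label{sec:appl}

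We now prove theorem \ref{thm:main}, working with the zeroes of $\varphi$. By theorem \ref{thm:L0}, $L_0$ has a first non-zero term $a_*e^{-sT_*}$. Fix $\sigma_1>\delta_g+d$ such that
\begin{equation}\label{eq:lead}
|a_*^{-1}e^{sT_*}L_0(s)-1|\leq1/4\quad\text{for }\Re s\geq\sigma_1 .
\end{equation}
The constant in part (II) is
\[
h(g)=T_*-T_\infty,\qquad T_\infty=-\limsup_{s\to+\infty,\ s\in\R}\frac{\log|\varphi(s)|}s .
\]

\subsection{Logarithmic curves}

\begin{proof}[Proof of (I)]
Consider the finitely many exponents $T\leq T_*$ that appear in some $L_n$. For each, let $n_T$ be the least such $n$ and $a_T\neq0$ the corresponding coefficient. Thus $n_{T_*}=0$. Fix $C$ and apply (B2) with $N$ large. As $|s|\to\infty$ in $\sigma_1\leq\Re s\leq C\log|s|$,
\[
s^{\kappa d/2}\varphi(s)=\sum_{T\leq T_*}a_Ts^{-n_T}e^{-sT}(1+o(1))+\big(L_0(s)-a_*e^{-sT_*}\big).
\]
Here the remainder, and the terms of $s^{-n}L_n$ with $n\geq1$ and $T>T_*$, are absorbed in the $o(1)$ of the term $T_*$. By \eqref{eq:lead}, at a large zero of $\varphi$ the two largest terms of the sum have comparable moduli, with a constant independent of $C$. So for some $T\neq T'$,
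\[
\Re s=\frac{n_{T'}-n_T}{T-T'}\log|\Im s|+O(1),
\]
with $O(1)$ independent of $C$. A negative slope is impossible for large $|s|$. Let $\mu_1,\dots,\mu_J$ be the positive slopes of this form, and replace $s$ by $d-s$. For \eqref{eq:free}, take any $C_0<\mu_1$, or any $C_0$ if $J=0$.
\end{proof}

\subsection{Counting outside the strip}

\begin{proof}[Proof of (II)]
Let $f(s)=a_*^{-1}s^{\kappa d/2}e^{sT_*}\varphi(s)$. By (B2) and \eqref{eq:lead}, in any vertical strip contained in $\Re s\geq\sigma_1$ we have $|f-1|\leq1/2$ for large $|s|$. Such a strip contains finitely many zeroes. Choose a line $\Re s=\sigma>\sigma_1+1$ without zeroes. Along it, $\log f$ and its derivative are bounded.

By \eqref{eq:MS}, $f$ is of bounded type in $\Re s>\sigma$. It is also holomorphic across the boundary. Nevanlinna's factorization \cite[Theorems 9 and 10]{dB} writes it as $e^{h(s-\sigma)}$ times a Blaschke product times an outer function, where $h=\limsup_{s\to+\infty}s^{-1}\log|f(s)|=h(g)$. On the boundary, the argument of the outer factor is the Hilbert transform of the bounded Lipschitz function $\log|f|$. So it is $O(\log R)$ for $|\Im s|\leq R$.

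Write the zeroes as $\sigma+\zeta$, and let $\omega_R(\zeta)$ be the harmonic measure of $[-iR,iR]$ seen from $\zeta$ in the right half plane. Comparing the variations of the arguments along this segment gives
\[
\sum_\zeta\omega_R(\zeta)=\frac h\pi R+O(\log R).
\]
In particular $h\geq0$. We have $\tan\pi\omega_R(\zeta)=2R\Re\zeta/(|\zeta|^2-R^2)$. So for $0<\alpha<1$ and $\big||\zeta|-R\big|\geq\alpha R$,
\[
|\omega_R(\zeta)-\mathbf 1_{|\zeta|\leq R}|\leq C_\alpha\frac{R\,\Re\zeta}{|\zeta|^2+R^2}.
\]
The sum of the right-hand sides is $o(R)$, by the Blaschke condition and dominated convergence. The counting function $n$ of the $\zeta$'s therefore satisfies
\[
n((1-\alpha)R)-o(R)\leq hR/\pi\leq n((1+\alpha)R)+o(R).
\]
Letting $\alpha\to0$ gives the asymptotics.

If $h=0$, the factorization shows that $f$ is bounded. Then $s(f-a_*^{-1}e^{sT_*}L_0)$ is $O(|s|)$ in the half plane, and bounded on its boundary by (B2). By the Phragm\'en--Lindel\"of principle it is bounded. With \eqref{eq:lead}, we see that $f$ has finitely many zeroes in $\Re s\geq\sigma$. So the resonances lie in a strip. The converse follows from the asymptotics.
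\end{proof}

\subsection{Generic metrics}

\begin{proof}[Proof of (III)]
We place a small bump in each cusp. It reflects part of an incoming wave before any geodesic can come back.

\textbf{1.} Let $g\in\mathcal G(M)$ and $t=\log(y/y_0)$. Take a smooth function $\chi(t)$, supported in $[1,3]$ and equal to $e^{-1/(3-t)}$ just below $t=3$. In every cusp, replace $g$ by
\[
g'=dt^2+y^{-2}e^{2\alpha\chi(t)}d\theta^2 .
\]
For small $\alpha>0$ we have $g'\in\mathcal G(M)$, and $g'\to g$ in the Whitney $C^\infty$ topology as $\alpha\to0$. It is enough to show that $g'$ is an interior point of $\{h>0\}$.

Let $s>d$ be real and $\mathbf v\in\R^\kappa$, and consider $E=\sum\mathbf v_iE_i(s)$ for the metric $g'$. Let $w(t)\in\R^\kappa$ be the vector of its zeroth modes, multiplied by $y^{-d/2}e^{d\alpha\chi/2}$. Then $w''=(\nu^2+V)w$, where
\[
V=\tfrac d2\alpha\chi''-\tfrac{d^2}2\alpha\chi'+\tfrac{d^2}4\alpha^2\chi'^2 .
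\]
This potential is supported in $[1,3]$ and positive just below $3$. For some $A_\pm\in\R^\kappa$,
\[
w(t)=e^{\nu t}A_++e^{-\nu t}A_-+\int_0^t\frac{\sinh\nu(t-t')}\nu V(t')w(t')\,dt' .
\]
Green's formula on the compact part shows that $\int_{t=0}E\,\partial_tE\geq0$. The non-zero modes decay, so Green's formula in the cusps shows that their contribution to this integral is non-positive. Hence $\langle w'+\frac d2w,w\rangle\geq0$ at $t=0$. For large $\nu$, this gives $|A_-|\leq2|A_+|$. By Gronwall's lemma, $w=e^{\nu t}(A_++O(|A_+|/\nu))$ for $t\geq1$.

For $t\geq3$ we have $w=y^\nu\mathbf v+y^{-\nu}\phi^t\mathbf v$. Therefore
\[
y_0^\nu\mathbf v=A_++O(|A_+|/\nu),\qquad y_0^{-\nu}\phi^t\mathbf v=A_--\frac1{2\nu}\int_1^3e^{\nu t}Vw\,dt .
\]
Take the scalar product of the second identity with $A_+$. For large $\nu$ the integral is dominated by a neighbourhood of $t=3$, where the integrand is positive. We get $|\phi^t\mathbf v|\geq(y_0^2e^4)^\nu|\mathbf v|$ for all $\mathbf v$, and so
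\begin{equation}\label{eq:bump}
T_\infty(g')\leq-\kappa(2\log y_0+4).
\end{equation}

\textbf{2.} Suppose that $g'$ is not interior to $\{h>0\}$. Then there are $g_n\in\mathcal G(M)$ with $h(g_n)=0$ and $|g_n-g'|_{g'}\leq y^{-d-5}/n$. Let $y_n$ be the height function of $g_n$. Far in an end, the gradients of $\log y$ and $\log y_n$ have length $1+O(y^{-d-5})$ for both metrics. Compare the two functions along the vertical rays of each metric. As the diameters of the horospherical tori tend to $0$, we find that $\log(y_n/y)$ is a constant plus $O(y^{-d-5})$. Comparing the volumes of the ends shows that the constant is $0$.

A scattered geodesic of $g_n$ cannot stay in one cusp $\{y>y_0\}$, since its lift would then have both ends at the same parabolic point. Its sojourn time is therefore at least $-2\log y_0-O(1/n)$. For large $n$,
\[
T_\infty(g_n)=T_*(g_n)\geq T_1:=-\kappa(2\log y_0+1).
\]
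Let $s_l$ be the poles of $\varphi_{g_n}$ in $(d/2,d]$. The function
\[
e^{T_1\nu}\varphi_{g_n}(s)\prod_l\frac{s-s_l}{s-d+s_l}
\]
is holomorphic and of bounded type in $\Re\nu\geq0$. It is unimodular on the boundary, and its exponential factor has a non-positive exponent. So it is bounded by $1$.

The number of poles is bounded independently of $n$. Indeed, for large $n$ the form of $-\Delta_{g_n}-d^2/4$ dominates the fixed form $\int(1-\frac1{2y})|\nabla f|^2-\frac{d^2}4(1+\frac1{2y})|f|^2$, computed with $g'$. The perturbation decays exponentially in $t$, so this form has finite index by Hardy's inequality. Thus, uniformly in $n$,
\begin{equation}\label{eq:unif}
|\varphi_{g_n}(s)|\leq Ce^{-T_1\Re s}\quad\text{for }\Re s\geq d+1 .
\end{equation}

\textbf{3.} Let $s\in(d+1,d+2)$. Denote by $\mathfrak q$ and $\mathfrak q_n$ the bilinear forms $\int\nabla f_1\cdot\nabla f_2+s(s-d)f_1f_2$ for $g'$ and $g_n$. They are uniformly coercive on $H^1$. Let $w_n\in H^1$ solve $\mathfrak q_n(w_n,\cdot)=(\mathfrak q-\mathfrak q_n)(E_i,\cdot)$, so that $\|w_n\|_{H^1}=O(1/n)$. Since $y_n^s-y^s=o(y^{d-s})$, the function $E_i+w_n$ is the $i$-th Eisenstein function of $g_n$. Green's formula then gives
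\[
2\nu\,|\phi_{ij}^{g_n}(s)-\phi_{ij}^{g'}(s)|=|(\mathfrak q_n-\mathfrak q)(E_i+w_n,E_j)|=O(1/n).
\]
So $\varphi_{g_n}\to\varphi_{g'}$ on $(d+1,d+2)$. By Vitali's theorem, $\varphi_{g'}$ also satisfies \eqref{eq:unif}. This gives $T_\infty(g')\geq T_1$, which contradicts \eqref{eq:bump}.
\end{proof}

\appendix

\section{Derivatives of the flow on jets}\label{app}

\begin{proof}[Proof of lemma \ref{lem:flow}]
The distance to $x$ solves the eikonal equation, and its Hessian is at least $k_-$ on $v^\perp$. Its derivatives are bounded at distance $1$, by bounded geometry. They satisfy the equations \eqref{eq:system} for the $G^{(j)}$, so by induction on $j$ they remain bounded. Hence the spheres are uniformly smooth.

The linearized flow is block triangular, with bounded off-diagonal blocks. By lemma \ref{lem:jets}(c), the block of $z_i$ contracts at rate $3m_ic$. The remaining block is the linearized geodesic flow. Its growth rate does not depend on $k$. On vectors tangent to the inward normals of $S(x,n)$, it contracts at rate $k_-$ up to time $n$, by Rauch's theorem. The off-diagonal blocks cost only a polynomial factor in $t$. This proves (1) and (2) for first derivatives, and (3) without derivatives.

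For higher derivatives we may take integer times, and work in uniform charts along an orbit. By the chain rule, a derivative of $\Phi_n$ of order at least $2$ equals $\sum_{l<n}d\Phi_{n-l-1}\cdot P_l$. Here $P_l$ is a sum of bounded multilinear maps, each applied to at least two derivatives of $\Phi_l$ of lower order. We argue by induction on the order.

In (2), use charts of the successive manifolds $\Phi_l\W_n(x)$. Then $P_l=O(e^{-2cl})$, and $\sum_le^{-c(t-l)}e^{-2cl}=O(e^{-ct})$.

In (1) with $\beta=0$, we have $P_l=O(e^{\Lambda|\alpha|l})$ with $|\alpha|\geq2$, and the sum is $O(e^{\Lambda|\alpha|n})$. If $\beta\neq0$, then $P_l$ is tangent to the fibres, where $d\Phi_{n-l-1}=O(e^{-c(n-l)})$. It is $O(e^{(\Lambda|\alpha|-c)l})$ if $\alpha\neq0$, and $O(e^{-2cl})$ if $\alpha=0$. In both cases the sum is $O(e^{(\Lambda|\alpha|-c)n})$.

Finally, the matrix in (3) is a product of $n$ factors $A\circ\Phi_l$, where $A$ has bounded derivatives. A derivative of order $j$ along $\W_n(x)$ falls on at most $j$ of them. By (2), a differentiated factor in position $l$ is $O(e^{-cl})$. The other factors form at most $j+1$ consecutive blocks, whose norms have product $O(e^{-c_mn})$. The sum over the positions converges.
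\end{proof}

\end{document}
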